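\documentclass[aps,prb,twocolumn,floatfix,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Flat Bands and Zero Modes in Randomly Bond-Inflated Lattices:\\
Beyond the Matching Deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the degenerate states of square, honeycomb, and triangular lattices whose bonds are replaced by chains of random length. Numerical work by Berkovits indicated that the number of zero-energy states follows the matching deficiency $N-2\nu(G)$, and suggested that loop corrections average out. We prove that these corrections are extensive. On the triangular lattice, for both random inflation protocols, their density is analytic in the mean chain length above an explicit threshold, and can vanish there only at isolated points. For the P\'olya protocol it is nonzero for all sufficiently long chains, on the square lattice as well. For weak inflation of the triangular lattice, the deficiency accounts for a vanishing fraction of the zero modes. We replace the estimate by an exact count and a convergent expansion, in which one-loop terms cancel for long chains but two-loop terms survive. With random magnetic flux the deficiency overcounts extensively on all three lattices. We also find every flat band of these random lattices: there is one at each energy $-2t\cos(\pi a/q)$ with integers $0<a<q$, and there are no others.
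\end{abstract}

\maketitle

\section{Introduction}

A tight-binding model has a flat band when a finite fraction of its states share one energy. Such degeneracies usually result from interference or from sublattice imbalance \cite{Sutherland,Lieb,Leykam}, and some survive the loss of periodicity \cite{Inui}. In a random structure there is no Bloch Hamiltonian from which to read off the degeneracy, and one looks for a counting rule based on the graph alone.

Berkovits \cite{Berkovits} recently studied lattices in which every bond is inflated into a chain of random length. He found numerically that the number $\eta$ of zero-energy states stays close to the matching deficiency $D=N-2\nu(G)$, where $N$ is the number of sites and $\nu(G)$ is the size of a maximum matching. The two numbers are equal for trees. He proposed that on these lattices the contributions of different loops self-average, and left open an analytical theory beyond this approximation.

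Earlier results do not settle the question. For a graph with $c$ independent cycles one has $-c\le\eta-D\le2c$, with or without flux \cite{WangWong,HeHaoDong}, but here $c$ is extensive. For sparse Erd\H{o}s--R\'enyi graphs $\eta-D$ is subextensive \cite{BLS,GKSS}, but these graphs have few short loops. The equality $\eta=D$ holds for generic bipartite hopping and for generic Majorana networks \cite{Bhola,Damle}, whereas inflated lattices have uniform hopping and are generally not bipartite.

In this work we give such a theory. Our main result is that $\eta-D$ is proportional to the size of the system, so that the matching rule is not asymptotically exact. We do not estimate the density of this difference directly. We prove that it is analytic in the distribution of chain lengths, and then continue it to distributions where it can be controlled. The same framework gives the exact degeneracy at every energy and reveals infinitely many further flat bands.

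Section~II defines the model, and Sec.~III derives two exact counting rules. Section~IV classifies the flat bands. Section~V treats zero energy and contains the main result. The probabilistic estimates are proved in the appendices. No simulations are used.

\section{Tight-binding Hamiltonian for randomly inflated lattices}

Let $G_0$ be a parent graph with $N_O$ sites, called junctions, and $N_E$ bonds. Each bond $e$ is replaced by a chain with $L_e\ge0$ inner sites, that is, of length $\ell_e=L_e+1$. On the resulting graph $G$ we consider
\begin{equation}
H=-t\sum_{(u,v)}\left(e^{i\theta_{uv}}|u\rangle\langle v|+\mathrm{H.c.}\right),
\end{equation}
with $t=1$. At zero flux all $\theta_{uv}$ vanish. With random flux they are independent and uniform. We write $m(\varepsilon)$ for the degeneracy of the energy $\varepsilon$, and
\[
\eta=m(0),\qquad D=N-2\nu(G),\qquad \Delta=\eta-D .
\]

The parent lattices are honeycomb, square, and triangular tori of $n\times n$ cells, with coordination numbers $k=3,4,6$. Reference~\cite{Berkovits} inserts $K$ sites one at a time. Each step selects uniformly either a parent bond (Poisson protocol) or a bond of the current graph (P\'olya protocol). At fixed $\bar L=K/N_E>0$ and $n\to\infty$, these protocols are equivalent to independent chain lengths with the respective distributions
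\begin{equation}
P(L)=e^{-\bar L}\frac{\bar L^L}{L!},\qquad P(L)=(1-r)r^L,
\label{eq:laws}
\end{equation}
where $r=\bar L/(1+\bar L)$. Appendix~\ref{app:limit} proves this equivalence, and shows that the limits
\[
\rho(\varepsilon)=\lim\frac{m(\varepsilon)}{N_O},\quad
d=\lim\frac{D}{N_O},\quad
\delta=\rho(0)-d
\]
exist in probability and are not random. By a flat band we mean an energy with $\rho(\varepsilon)>0$. Self-averaging of the loop corrections to zero would mean $\delta=0$.

\section{Mechanisms for degenerate states}

The results of this section hold for any finite parent graph, any chain lengths, and any flux.

\subsection{Resonant chains}

Put $x=-\varepsilon$ and define $s_0=0$, $s_1=1$, $s_{j+1}=xs_j-s_{j-1}$. For $x=2\cos\vartheta$ this gives $s_j=\sin j\vartheta/\sin\vartheta$. Orient a chain $e$ from junction $u$ to junction $v$, and gauge its total phase factor $z_e$ onto its last bond. With junction amplitudes $\phi$, set $\psi_0=\phi_u$ and $\psi_\ell=z_e\phi_v$. The Schr\"odinger equation inside the chain gives
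\[
\psi_j=s_j\psi_1-s_{j-1}\psi_0 .
\]
The chain contributes $\psi_1$ to the equation at $u$, and $\bar z_e\psi_{\ell-1}$ to the equation at $v$.

If $s_\ell\ne0$, the junction amplitudes determine the chain. Its two contributions are
\begin{equation}
\frac{s_{\ell-1}\phi_u+z_e\phi_v}{s_\ell},\qquad
\frac{s_{\ell-1}\phi_v+\bar z_e\phi_u}{s_\ell}.
\label{eq:nonres}
\end{equation}
If $s_\ell=0$, we call the chain \emph{resonant}. Then $\sigma_e=-s_{\ell-1}=\pm1$, and the chain imposes the constraint
\begin{equation}
z_e\phi_v=\sigma_e\phi_u .
\label{eq:constraint}
\end{equation}
In exchange, $\alpha_e=\psi_1-x\phi_u/2$ is free. The contributions are $\alpha_e+x\phi_u/2$ and $-\sigma_e\bar z_e\alpha_e+x\phi_v/2$.

Let $F$ be the set of resonant chains. Define the $N_O\times|F|$ matrix $B$ by $B_{ue}=1$ and $B_{ve}=-\sigma_e\bar z_e$, with all other entries zero. The eigenvalue problem becomes
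\begin{equation}
W\phi+B\alpha=0,\qquad B^\dagger\phi=0 .
\label{eq:system}
\end{equation}
Here the Hermitian matrix $W$ collects Eq.~(\ref{eq:nonres}), the terms $x/2$, and a diagonal term $-x$.

The resonant chains divide the junctions into \emph{clusters}, with isolated junctions included. A resonant cycle is \emph{frustrated} if Eq.~(\ref{eq:constraint}) has no nonzero solution along it. As for signed graphs \cite{Zaslavsky}, a cluster with no frustrated cycle is called \emph{balanced}. A balanced cluster $C$ carries one solution $\xi_C$, of unit modulus on $C$ and zero elsewhere. These solutions form a basis of $\ker B^\dagger$.

\medskip\noindent\textit{Result 1.} Let $b$ be the number of balanced clusters, and let $M$ be the $b\times b$ matrix $M_{CC'}=\xi_C^\dagger W\xi_{C'}$. Then
\begin{equation}
m(\varepsilon)=|F|-N_O+b+\dim\ker M .
\label{eq:count}
\end{equation}

Indeed, for $\phi\in\ker B^\dagger$, Eq.~(\ref{eq:system}) can be solved for $\alpha$ exactly when $W\phi\perp\ker B^\dagger$. Such $\phi$ form a space of dimension $\dim\ker M$. The remaining freedom in $\alpha$ has dimension $\dim\ker B=|F|-N_O+b$.

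The states in $\ker B$ vanish at all junctions. They are known for metric graphs \cite{KuhnRohleder} and for edge-decorated graphs \cite{GomezSolis}. The last term of Eq.~(\ref{eq:count}) counts the additional states with weight on the junctions.

At $\varepsilon=0$ a chain is resonant when $\ell$ is even, and $\sigma_e=(-1)^{\ell/2}$. At zero flux, a resonant cycle is then frustrated when its total length is $2$ modulo $4$. The matrix $W$ has zero diagonal, and each odd chain gives an entry $(-1)^{(\ell-1)/2}$. Hence $\eta$ depends only on the lengths modulo $4$. The deficiency depends only on their parities, since inserting two sites into a bond raises $\nu$ by one.

\subsection{Pinned junctions and islands}

Let $\varepsilon=0$. For a set $S$ of junctions, let $F_S$ denote the resonant chains with both ends in $S$. We call $S$ \emph{pinned} if every component of the graph $(S,F_S)$ contains a frustrated cycle. For a pinned set,
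\begin{equation}
\begin{split}
\eta(G)&=\eta(G-S)-|S|,\\
D(G)&=D(G-S)-|S| .
\end{split}
\label{eq:pin}
\end{equation}

To prove the first line, note that Eq.~(\ref{eq:constraint}) forces every zero mode to vanish on $S$. The zero modes of $G$ are therefore those of $G-S$ that satisfy the $|S|$ equations at $S$. In $G-S$, the interior of each chain of $F_S$ is an isolated odd path with one zero mode. These modes enter the $|S|$ equations through the $S\times F_S$ block of $B$. This block has rank $|S|$, because no component is balanced. The equations are thus independent.

For the second line, deleting a site changes $D$ by at most one, so $D(G)\ge D(G-S)-|S|$. Since each component of $(S,F_S)$ has a cycle, we can assign to each junction of $S$ a distinct incident chain of $F_S$. Choose a maximum matching of $G-S$ that leaves unmatched the adjacent end of each assigned odd path. Adding these $|S|$ bonds gives the reverse inequality.

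We call the components $I$ of $G_0-S$ \emph{islands}. Let $G_I$ be the inflation of the subgraph induced on $I$. Let $G_I^+$ be the corresponding component of $G-S$, which also includes the chains dangling toward $S$. All other components of $G-S$ are paths, for which $\Delta=0$. Hence
\begin{equation}
\Delta(G)=\sum_I\Delta(G_I^+),\qquad |\Delta(G_I^+)|\le2|I| .
\label{eq:islands}
\end{equation}
The bound follows by deleting the junctions of $I$, each of which changes $\eta$ and $D$ by at most one.

Removing a leaf together with its neighbor changes neither $\eta$ nor $D$. If $S$ is a union of whole clusters, every dangling chain has an even number of sites. In that case $G_I^+$ may be replaced by $G_I$.

\section{Flat bands of randomly inflated lattices}

A chain can be resonant only at the energies
\begin{equation}
\varepsilon_{a/q}=-2\cos(\pi a/q),\qquad 0<a<q,
\label{eq:energies}
\end{equation}
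with $a$ and $q$ coprime. It is resonant at $\varepsilon_{a/q}$ exactly when $q$ divides $\ell$. The resonant chains therefore form a bond percolation with $p_q=P(q\mid\ell)>0$. Let $\kappa(p)$ and $\tau(p)$ be the numbers per site of finite clusters and of clusters that are trees.

\medskip\noindent\textit{Result 2.} On all three lattices, for either protocol and for zero or random flux, $\rho(\varepsilon)>0$ if and only if $\varepsilon$ is one of the energies (\ref{eq:energies}). Moreover,
\begin{equation}
\tau(p_q)\le\rho(\varepsilon_{a/q})-\Big(\frac k2\,p_q-1\Big)\le2\kappa(p_q).
\label{eq:bounds}
\end{equation}

Equation~(\ref{eq:bounds}) follows from Eq.~(\ref{eq:count}), since trees are balanced and $\dim\ker M\le b$. For positivity, consider two adjacent faces whose chains are all resonant. They have more chains than junctions, so they support a vector in $\ker B$ for any flux. Disjoint copies of this pattern occur with positive density.

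At any other energy $F$ is empty and $M=W$, which has a nonzero entry on every parent bond. We use an extreme-point argument of the kind given in Ref.~\cite{DelyonSouillard}. Cut the torus open, and suppose that a nonzero null vector of $W$ vanishes within distance two of the cuts. Measure height along a generic direction. Let $v$ be the lowest junction with $\phi_v\ne0$, and let $u$ be its lowest neighbor. On all three lattices, $v$ is then higher than $u$ and than all other neighbors of $u$. The equation at $u$ reads $W_{uv}\phi_v=0$, a contradiction. A null vector is thus determined by $O(n)$ amplitudes, and $\rho(\varepsilon)=0$.

Random inflation therefore leaves infinitely many chain-induced flat bands, and some of them are large. On the triangular lattice with long chains, $p_3\to1/3$. Counting only trees with one or two junctions gives
\[
\liminf_{\bar L\to\infty}\rho(\pm1)\ge(2/3)^6+(2/3)^{10}>0.105 .
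\]
The honeycomb zero-energy band, which was not resolved in Ref.~\cite{Berkovits}, also has positive weight. The junction states at $|\varepsilon|>2$ never form an exactly degenerate band.

\section{Zero-energy flat band}

\subsection{Random magnetic flux}

A fractional matching assigns nonnegative weights to the bonds, with total at most one at each site. Let $\nu_f(G)\ge\nu(G)$ be its largest possible total weight.

\medskip\noindent\textit{Result 3.} With random flux, $\eta=N-2\nu_f(G)$ with probability one. On all three lattices, for either protocol and every $\bar L>0$, one has $\delta<0$.

\medskip
The first statement is a unit-modulus form of the classical relation between generic rank and cycle covers \cite{LovaszPlummer}; see Ref.~\cite{LMST} for a closely related flat-band criterion. We give the short proof. If $H$ has rank $j$, it has a nonzero principal minor of order $j$. A nonzero term of this minor covers $j$ sites by disjoint bonds and cycles, so $j\le2\nu_f$.

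Conversely, some set $U$ of $2\nu_f$ sites is covered by disjoint bonds and odd cycles \cite{LovaszPlummer}. Orient these cycles. In $\det H_U$, the coefficient of the product of their phase factors is, up to sign, the number of perfect matchings of the rest of $U$. This number is positive. The minor is therefore a nonzero trigonometric polynomial, and vanishes with probability zero.

For the second statement, every resonant cycle is almost surely frustrated. The union $S$ of all clusters containing a cycle is thus pinned. Every island has $\Delta\le0$, since $\nu_f\ge\nu$. Now take a face of odd total length, with all chains leaving it nonresonant and all other chains in a surrounding box resonant. This face is an island with $\eta=0$ and $D=1$. Such faces have positive density, so Eq.~(\ref{eq:islands}) gives $\delta<0$.

\subsection{Island expansion}

From now on the flux is zero and the parent lattice is square or triangular. The problem is harder, because loops now contribute with both signs. The densities depend only on the probabilities $\pi_j=P(\ell\equiv j\bmod4)$, which we take to be positive. We parametrize them by
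\[
p=\pi_0+\pi_2,\qquad \chi=\av{i^\ell}=\pi_0-\pi_2+i(\pi_1-\pi_3).
\]
For the Poisson protocol,
\begin{equation}
\chi=i\,e^{(i-1)\bar L},\qquad p=\tfrac12\left(1-|\chi|^2\right).
\label{eq:poisson}
\end{equation}
For the P\'olya protocol,
\begin{equation}
(\pi_1,\pi_2,\pi_3,\pi_0)\propto(1,r,r^2,r^3),\qquad p=\frac r{1+r}.
\label{eq:polya}
\end{equation}
Both tend to the uniform distribution as $\bar L\to\infty$.

Suppose that $p$ exceeds the percolation threshold $p_c$. This threshold is $1/2$ on the square lattice and $2\sin(\pi/18)$ on the triangular lattice \cite{Grimmett,Wierman}. Let $S$ be the union of the unbalanced clusters with more than $\sqrt n$ junctions. Large clusters are unbalanced with high probability, by Eq.~(\ref{eq:large}) below. Near any fixed junction, $S$ therefore converges to the infinite cluster. Circuits of that cluster surround every junction, so the islands are finite.

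Let $P_I$ be the probability that a given finite connected set $I$ is such an island. This event requires that all chains leaving $I$ be nonresonant, and that all neighbors of $I$ connect to infinity outside $I$. It is independent of the chains inside $I$, and $P_I$ depends only on $p$.

Equation~(\ref{eq:pin}) gives $\eta=|F_S|-|S|+\sum_I\eta(G_I)$. Distribute each island's contribution equally among its junctions. The shares are bounded, so we may pass to the limit and obtain
\begin{align}
\rho(0)&=\frac k2\,p-1+\sum_IP_I\,\av{\eta(G_I)+|I|-|F_I|},\\
\delta&=\sum_IP_I\,\av{\Delta(G_I)} .
\label{eq:series}
\end{align}
The sums run over shapes up to translation. They converge absolutely, because $\sum_IP_I|I|\le1$.

Islands without a loop do not contribute to $\delta$. A ring of $J$ sites has $\Delta=\cos(\pi J/2)+(-1)^J$. A ring of $j$ chains therefore has
\begin{equation}
\av\Delta=\operatorname{Re}\chi^j+(2p-1)^j .
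\label{eq:oneloop}
\end{equation}
For any island with one loop, leaf removal leaves either this ring (with isolated sites) or a forest. Which case occurs does not depend on the lengths in the ring. Hence \emph{every one-loop term vanishes as $\bar L\to\infty$}. This is the part of the self-averaging picture that is exact.

The cancellation fails at two loops. Two adjacent triangles form three paths between two junctions, and in the long-chain limit their lengths are uniform modulo $4$. Equation~(\ref{eq:count}) gives
\[
\begin{array}{l|cccc}
\text{resonant paths}&0&1&2&3\\ \hline
\text{probability}&1/8&3/8&3/8&1/8\\
\av\eta&0&1/2&1/2&3/2\\
D&0&1&0&1
\end{array}
\]
so that $\av\Delta=1/16$. This island has three orientations and fourteen outgoing chains. It contributes at most $3\cdot2^{-18}\approx10^{-5}$ to $\delta$, whereas $\rho(0)\ge1/2$. The size of this first term suggests why the discrepancy is hard to see numerically. It is not a bound on the full series, and it does not exclude a cancellation among different islands. We exclude such a cancellation next.

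\subsection{Extensive loop corrections}

On the triangular lattice $p>p_c$ holds for $\bar L>\bar L_c$, where
\[
\bar L_c=\begin{cases}
-\frac12\ln(1-2p_c)\approx0.593&\text{(Poisson)},\\[2pt]
p_c/(1-2p_c)\approx1.137&\text{(P\'olya)}.
\end{cases}
\]

\medskip\noindent\textit{Result 4.} Let the flux be zero.

(a) On the triangular lattice, for either protocol, $\delta$ is a real-analytic function of $\bar L$ on $(\bar L_c,\infty)$, and its zeros in this interval are isolated.

(b) For the P\'olya protocol, on both the triangular and the square lattice, $\delta\ne0$ for all sufficiently large $\bar L$.

\medskip
Appendix~\ref{app:analytic} proves that $\delta$ is analytic in $\pi$ near every positive distribution with $p>p_c$. It proves the same near the uniform distribution on the square lattice, where the resonant chains are critical. It remains to show that $\delta$ does not vanish identically along the curves (\ref{eq:poisson}) and (\ref{eq:polya}).

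\emph{P\'olya protocol.} The protocol itself gives $r<1$. However, Eq.~(\ref{eq:polya}) is a probability distribution for every $r>0$, realized for example by lengths $1,\dots,4$. Thus $\delta(r)$ is analytic on the interval $(r_c,\infty)$, where $r_c=p_c/(1-p_c)$ on the triangular lattice and $r_c$ is some number below $1$ on the square lattice.

Now let $r\to\infty$, so that $p\to1$ and $\chi\to1$. An island has no holes, so its boundary is a self-avoiding polygon of the dual lattice. If this polygon has length $j$, then $P_I\le(1-p)^j$ and $|I|\le j^2$. There are $O(3^j)$ such polygons up to translation.

The shortest polygon enclosing a loop surrounds a single face. It has $j_0=12$ on the triangular lattice and $j_0=8$ on the square lattice. All other islands with a loop have $j\ge j_0+2$, and contribute $O((1-p)^{j_0+2})$ in total. For a face, $P_I/(1-p)^{j_0}\to1$, and $\av\Delta\to2$ by Eq.~(\ref{eq:oneloop}). Therefore
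\begin{equation}
\delta=[1+o(1)]\times\begin{cases}
4(1-p)^{12}&\text{(triangular)},\\
2(1-p)^{8}&\text{(square)}.
\end{cases}
\end{equation}
So $\delta(r)$ is not identically zero, and its zeros are isolated in $(r_c,\infty)$. The point $r=1$, which corresponds to $\bar L=\infty$, lies inside this interval. Zeros cannot accumulate there. This proves (b) and the P\'olya case of (a).

\emph{Poisson protocol.} On the triangular lattice, let $g(\chi)$ be the value of $\delta$ on the surface $p=(1-|\chi|^2)/2$. It is real analytic near $\chi=0$. Suppose that $\delta$ vanished for all $\bar L>\bar L_c$. Then $g$ would vanish on the spiral (\ref{eq:poisson}). Every ray from the origin meets this spiral in points that accumulate at $0$, so $g$ would vanish identically near $0$. We show instead that
\begin{equation}
g(y)>g(-y)\quad\text{for small real }y>0 .
\label{eq:asym}
\end{equation}

The two distributions have the same $p$, and hence the same $P_I$ and $\av{D(G_I)}$. Both have $\pi_1=\pi_3$. Fix an island and condition on its set of resonant chains. The signs $\sigma_e$ are then independent, with mean $\pm\mu$, where $\mu=y/p$. The nonzero entries of $W$ are independent fair signs.

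The indicator that a cluster is balanced equals the average of $\prod_{e\in\Gamma}\sigma_e$ over its subgraphs $\Gamma$ with all degrees even. A cluster with $c$ independent cycles is therefore balanced with probability
\[
2^{-c}\sum_\Gamma(\pm\mu)^{|\Gamma|},
\]
independently of the other clusters. This probability is at least as large for $+\mu$ as for $-\mu$. We can thus couple the two cases so that every cluster balanced for $-\mu$ is balanced for $+\mu$.

The signs of the vectors $\xi_C$ can be absorbed into the fair signs of $W$. Consequently $M$ has the law of a principal submatrix of $\widetilde M_{CC'}=\sum_{u\in C,\,v\in C'}W_{uv}$, restricted to the balanced clusters. The law of $\widetilde M$ is the same in both cases, and is independent of which clusters are balanced.

Adding one balanced cluster raises $b$ by one and lowers $\dim\ker M$ by at most one. By Eq.~(\ref{eq:count}), it cannot lower $\eta$. Every term of Eq.~(\ref{eq:series}) is therefore at least as large at $y$ as at $-y$. For the two triangular faces, Eq.~(\ref{eq:oneloop}) gives a strict gain, and
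\[
g(y)-g(-y)\ge4P_\triangle\,y^3>0 .
\]
This proves Eq.~(\ref{eq:asym}) and completes the proof of (a).

\subsection{Weak inflation}

For short chains the matching rule fails by an unbounded factor.

\medskip\noindent\textit{Result 5.} On the triangular lattice at zero flux, for either protocol and $\bar L\to0$,
\begin{equation}
\rho(0)\ge[\tfrac12+o(1)]\,\bar L^4,\qquad d=O(\bar L^5).
\label{eq:weak}
\end{equation}

The bonds in two of the three lattice directions form a square lattice. Its checkerboard plaquettes give $N_O/2$ bond-disjoint four-cycles. If all four chains of such a cycle have $\ell=2$, it is resonant and not frustrated, and it supports a vector in $\ker B$. Since $P(\ell=2)=\bar L[1+o(1)]$, the lower bound follows. The upper bound is proved in Appendix~\ref{app:weak}.

\section{Discussion and Conclusions}

The degeneracies of a randomly inflated lattice are governed by the percolation of resonant chains. This gives an exact count at every energy, and a complete list of flat bands that is dense in $(-2t,2t)$. The list resembles the dense set of degenerate levels in quantum percolation \cite{Chayes}, although here the lattice stays connected.

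At zero energy, the frustrated clusters contribute equally to the nullity and to the matching deficiency. The difference comes entirely from the islands between them. For long chains the one-loop islands cancel on average, in line with the observations of Ref.~\cite{Berkovits}. The total correction is nevertheless extensive, in the cases covered by Results 3--5.

Some questions remain open. Result~4 does not give the sign of $\delta$ at a specified $\bar L$, and does not exclude isolated zeros or a zero limit as $\bar L\to\infty$. At zero flux we have not proved $\delta\ne0$ for the honeycomb lattice, for the square lattice with the Poisson protocol, or at intermediate $\bar L$ below the stated ranges. Finally, our methods count exact degeneracies, and do not determine the width of the junction band.

\appendix

\section{Thermodynamic limit}
\label{app:limit}

Let $X$ be $m(\varepsilon)$ or $D$. It is additive over components, is at most one on a path, and changes by at most one when a site is deleted.

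Take independent chain lengths, and delete the junctions on a grid of spacing $R$ and in the incomplete blocks. What remains consists of identically distributed blocks and $O(N_O/R+nR)$ paths. Thus $\av X/N_O$ lies within $O(1/R+R/n)$ of a number depending only on $R$, and so converges. Free boundaries give the same limit.

Changing the length or phases of one chain changes $X$ by at most five, as one sees by deleting its two ends. The bounded-differences inequality \cite{McDiarmid} then gives
\[
P(|X-\av X|>yN_O)\le2e^{-c\,y^2N_O}
\]
for a constant $c>0$.

The two protocols produce, respectively, the multinomial and the uniform distribution on length configurations with $\sum_eL_e=K$. These are the independent laws (\ref{eq:laws}) conditioned on this sum. The conditioning event has probability of order $N_O^{-1/2}$, so the concentration persists.

\section{Analyticity}
\label{app:analytic}

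Consider the square or triangular lattice at zero flux, with all $\pi_j>0$. Assume either that $p>p_c$, or that the lattice is square and $\pi$ is uniform. We construct a locally defined pinned set whose islands have exponential tails.

\emph{Large clusters.} Color black the upward triangles, or alternate plaquettes. The black faces partition the bonds. Each is a frustrated resonant cycle with some probability $\gamma>0$, independently of the others.

Within any union of black faces, explore the cluster $C$ of a given junction by revealing, one at a time, the black faces that touch the part found so far. If $C$ is balanced, no revealed face is a frustrated resonant cycle. If $|C|\ge j$, at least $j/4$ faces are revealed. Hence
\begin{equation}
P(C\text{ balanced},\ |C|\ge j)\le(1-\gamma)^{j/4}.
\label{eq:large}
\end{equation}

\emph{Blocks.} Tile the lattice by blocks $Q$ of $R\times R$ junctions, with $R$ even. Let $Q_3$ and $Q_5$ be the concentric boxes of sides $3R$ and $5R$. Form clusters using only the black faces inside $Q_5$, and let $S_Q$ be the union of the unbalanced ones. Then $S=\bigcup_QS_Q$ is pinned.

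Call $Q$ \emph{good} if $S_Q$ contains a circuit of the parent lattice that surrounds $Q$ inside $Q_3$. We claim that the probability of this event tends to one as $R\to\infty$. By Eq.~(\ref{eq:large}) and a union bound, we may assume that all clusters in $Q_5$ with at least $R$ junctions are unbalanced.

For $p>p_c$, the dual percolation is subcritical and its connection probabilities decay exponentially \cite{Grimmett}. A resonant circuit around $Q$ therefore exists with probability tending to one. This proves the claim in that case.

\emph{The critical square lattice.} For uniform $\pi$, each length modulo $4$ consists of a parity and an independent fair sign. Mark a plaquette if the product of its four signs is $-1$. The marks are independent fair bits, and a resonant plaquette is frustrated exactly when it is marked.

Declare a bond \emph{open} if it is resonant, or if each of its ends is a corner of a marked resonant plaquette. The open bonds are increasing functions of independent variables. Their law is thus positively associated, and it has all the lattice symmetries.

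We use the enhancement theorem for bond percolation on $\mathbb Z^2$ \cite{AG,BBR}. It concerns a local rule for adding bonds, activated independently at each site with positive probability. If one activation can create a doubly infinite path, the enhanced model percolates at some $p<1/2$.

Consider the rule that adds the bond from $(0,0)$ to $(1,0)$ when the plaquettes $[-1,0]\times[0,1]$ and $[1,2]\times[0,1]$ are resonant. It is monotone, and it can join two semi-infinite paths. Each plaquette is used by two translates of the rule. Write its mark as the logical OR of two independent bits, each of probability $1-2^{-1/2}$, and give one bit to each translate. Activate a translate when both of its bits equal one. The activations are independent, and all added bonds are open. Hence the open bonds percolate at $p=1/2$.

By ergodicity, an open path crosses the annulus between boxes of radii $R$ and $2R$ with probability tending to one. Such a path crosses one of four $R\times4R$ rectangles in the short direction. By positive association and symmetry, each of these crossing probabilities tends to one.

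For symmetric, positively associated bond models, the probability of a long crossing is bounded below by a fixed increasing homeomorphism of $[0,1]$ applied to the probability of a short crossing \cite{KST}. Long crossings therefore also have probability tending to one. So does an open circuit around $Q$ in $Q_3$.

If this circuit is entirely resonant, it belongs to a large cluster. Otherwise each of its junctions is joined by resonant chains along the circuit to a frustrated plaquette. In both cases it lies in $S_Q$, which proves the claim.

\emph{Exponential tails.} An island that meets a good block has at most $9R^2$ junctions. A larger island with $j$ junctions meets a connected set of at least $j/R^2$ blocks, none of them good. Among any $h$ blocks, at least $h/25$ have disjoint boxes $Q_5$ and are thus independent. The number of connected sets of $h$ blocks through a given block grows at most exponentially.

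Once $R$ is large enough, the island $I(v)$ of a junction $v$ therefore satisfies
\begin{equation}
P(|I(v)|\ge j)\le C e^{-cj}.
\label{eq:tail}
\end{equation}
The goodness of a block involves finitely many chains. With the same $R$, Eq.~(\ref{eq:tail}) thus holds for all distributions in a neighborhood of the given one.

\emph{Continuation.} The last step follows Kesten's argument for subcritical percolation \cite{Kesten}. By Eq.~(\ref{eq:islands}) and bounded convergence, throughout this neighborhood
\[
\delta=\frac1{R^2}\sum_{v\in Q}\ \sum_{I\ni v}
\Big\langle\mathbf 1_{I(v)=I}\,\frac{\Delta(G_I^+)}{|I|}\Big\rangle .
\]
The term labeled $I$ depends on the residues of at most $C_R|I|$ chains, and is a polynomial in $\pi$. For complex $\pi'$ with $|\pi'_j|\le(1+y)\pi_j$, its modulus is at most
\[
2(1+y)^{C_R|I|}\,P_\pi\big(I(v)=I\big).
\]
By Eq.~(\ref{eq:tail}), the series converges uniformly on this complex neighborhood when $y>0$ is small. Hence $\delta$ is analytic.

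\section{Matching deficiency at weak inflation}
\label{app:weak}

Take a triangular lattice with free boundaries. The Tutte--Berge formula \cite{LovaszPlummer} states that
\[
D=\max_Y\,\big[\operatorname{odd}(G-Y)-|Y|\big],
\]
where $\operatorname{odd}$ counts components with an odd number of sites. Removing a site of degree two from $Y$ lowers this count by at most one. We may therefore assume that $Y$ contains only junctions.

The components of $G-Y$ are of two kinds. The interior of a chain with both ends in $Y$ is odd exactly when the chain is resonant. The other components correspond to components of $G_0-Y$, which we call holes.

Only $O(n)$ holes touch the boundary. The outer boundary of any other hole is a connected subset of $Y$ with at least six junctions. Assign the hole to the connected component $T$ of $Y$ that contains this subset, and let $h_T$ be the number of holes assigned to $T$. Then
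\[
D\le O(n)+\sum_T\max\big(0,\,|F_T|+h_T-|T|\big).
\]

A junction is adjacent to at most three holes, so $h_T\le|T|/2$. Also, $h_T=0$ for $|T|\le5$, and $h_T\le1$ for $|T|=6$. Thus $|T|-h_T\ge4$ whenever $|T|\ge4$. Sets with $|T|\le3$ contribute nothing, since they have $|F_T|\le|T|$. A positive term therefore requires $|F_T|\ge\max(5,|T|/2)$, and it is at most $3|T|$.

We bound the sum by including all connected sets $T$. At most $C^j$ sets of size $j$ contain a given junction, and each has at most $3j$ internal chains. Consequently,
\[
d\le\sum_{j\ge1}3j\,(8C)^j\,p^{\max(5,\,j/2)}=O(p^5)
\]
as $p\to0$. Since $p\le\bar L$, this proves the second part of Eq.~(\ref{eq:weak}).

\end{document}
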